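\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\mud}{\mathrm{MUD}}
\newcommand{\stream}{\mathrm{SS}}
\newcommand{\tmud}{\mathrm{tMUD}}
\newcommand{\tstream}{\mathrm{tSS}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\DTIME}{\mathsf{DTIME}}

\title{Distributing Symmetric Streaming Computations\\ in Near-Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm extends its summary by one item at a time. A distributed platform needs more, since it must merge summaries that were built separately. Feldman, Muthukrishnan, Sidiropoulos, Stein and Svitkina proved that, for symmetric functions, a deterministic streaming algorithm with space $g$ and $c$-bit states yields a massive, unordered, distributed (mud) algorithm with $O(c)$-bit messages and space $O(g^2)$.

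We lower the space to $O(g\log g)$ under the same hypothesis. More precisely, for $n$ items of $b$ bits each, we use space $O(g+c\log\min\{b,c\})$. Our messages are longer than the shortest possible by at most $\lceil\log(n+1)\rceil$ bits, and our merge operation is associative and commutative. The method also shows that a symmetric function has a polylogarithmic mud algorithm exactly when it has polylogarithmic one-way communication complexity and is computable in polylogarithmic space.

We also address the question of Feldman et al.\ about running time. With $O(bc)$-bit messages, the simulation takes $2^{O(c)}$ steps of the streaming algorithm per merge and only $O(g)$ working memory. On the negative side, polylogarithmic time per operation can always be preserved if and only if $\PP=\PSPACE$.
\end{abstract}

\section{Introduction}

Records of web traffic, searches and payments are often too large for one machine to read. Platforms such as MapReduce~\cite{mapreduce} cut the data into pieces, summarize the pieces on different machines, and combine the summaries as they become available. Much of the theory of small summaries, however, is stated for data streams~\cite{AMS}, where one summary absorbs the items in sequence. Making such a summary mergeable is usually a separate task for each problem~\cite{mergeable}.

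Feldman et al.~\cite{FMSSS} introduced mud algorithms to study this task in general. They showed that it can always be carried out for a symmetric function if the space is squared. In this paper we show that a logarithmic factor is enough, and we examine how fast the resulting algorithm can be.

\subsection{Mud algorithms}

Inputs are words of length $n$ over the alphabet $\Sigma=\{0,1\}^b$. A function $f:\Sigma^n\to\Sigma$ is \emph{symmetric} if permuting its input never changes its value.

A \emph{streaming algorithm} $s=(\sigma,\eta)$ has states $Q=\{0,1\}^c$, a start state $q_0$, an update function $\sigma:Q\times\Sigma\to Q$, and an output function $\eta:Q\to\Sigma$. Let $s^q(x)$ be the state obtained from $q$ by reading the word $x$. The algorithm computes $f$ if $\eta(s^{q_0}(x))=f(x)$ for all $x\in\Sigma^n$. Following~\cite{FMSSS}, we call $c$ its \emph{communication}.

\paragraph{Definition of a mud algorithm.}
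A \emph{mud algorithm} $(\Phi,\oplus,\eta')$ runs on a binary tree whose leaves hold the $n$ items. A leaf holding $a$ sends the message $\Phi(a)$ to its parent. An internal vertex that receives $\mu$ and $\mu'$ sends $\mu\oplus\mu'$. The output is $\eta'$ applied to the message of the root. The algorithm computes $f$ if this output is $f(x)$ for every tree and every placement of the items of $x$ on the leaves. Its communication is the length of a message. In both models, space and time mean the maximum over the component functions.

\medskip\noindent
{\bf Example.} Fix a modulus $M$, start from a residue $h$, and let $\sigma(q,a)=q^a\bmod M$. The final state does not depend on the order of the items, and each update is easy. Merging two states, though, means turning $h^\alpha$ and $h^\beta$ into $h^{\alpha\beta}$, which is the Diffie--Hellman problem. A general streaming algorithm is less convenient still: its state may depend on the order of the items even though its output does not.

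\subsection{How much does merging cost?}

The main theorem of~\cite{FMSSS} says that a symmetric function with a $g$-space, $c$-communication streaming algorithm, where $g,c=\Omega(\log n)$, has a mud algorithm with communication $O(c)$ and space $O(g^2)$. The proof recovers a stream from a state by Savitch's method~\cite{savitch}. The stream has up to $n$ items, so charging each level of the recursion only for the states it stores sharpens the bound to $O(g+c\log n)$. We know of no later improvement in this model.

Independently, Pritchard~\cite{pritchard} showed that a symmetric finite automaton can be made mergeable without adding states. His construction minimizes the automaton and tabulates a representative word for each state, so its tables can be exponential in $c$. Both papers ask whether the conversion can be made time-efficient.

Another line of work assumes that the streaming algorithm also handles deletions, and derives mergeable summaries or linear sketches from it~\cite{ganguly07,ganguly09,LNW,JLY}. For deterministic algorithms of this kind, Kallaugher and Price~\cite{KP} give an explicit reduction with space $O(g+c\log|\Sigma|)$, which is $O(g+bc)$ in our notation. Even for total functions, it needs an algorithm that accepts deletions and streams longer than $|\Sigma|$. Neither is available here.

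\subsection{Our Results}

All results concern total symmetric functions. Let $D(f)$ be the deterministic one-way communication complexity of $f$, maximized over the point at which the input is cut in two. Every streaming or mud algorithm for $f$ has communication at least $D(f)$.

\begin{itemize}
\item We simulate any $g$-space, $c$-communication streaming algorithm by a mud algorithm with space $O(g+c\log\min\{b,c\})$ and communication at most $D(f)+\lceil\log(n+1)\rceil$ (Theorem~\ref{thm:main}). The space is always $O(g\log g)$. For polylogarithmic parameters, the factor multiplying $c$ is $O(\log\log n)$, compared with $\log n$ in the sharpened form of~\cite{FMSSS}.

\item We show that no streaming algorithm is needed in the hypothesis if space $O(g+bc)$ is acceptable. It suffices that $D(f)\le c$ and that $f$ is computable in space $g$ with unrestricted access to its input (Theorem~\ref{thm:offline}).

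\item We give a simulation with $O(bc)$-bit messages whose time overhead is $2^{O(c)}$ (Theorem~\ref{thm:fast}). For logarithmic-space streaming algorithms, this is polynomial time together with $O(\log^2 n)$ space.

\item We prove that polylogarithmic time can always be preserved if and only if $\PP=\PSPACE$. If linear space requires exponential time, then the overhead $2^{O(c)}$ cannot be lowered to $2^{o(c)}$ (Theorem~\ref{thm:time}).
\end{itemize}

We do not obtain space $O(g)$ with $O(c)$-bit messages in general. We obtain it when $c\log\min\{b,c\}=O(g)$, and when the reachable states can be recognized in space $O(g)$ (Proposition~\ref{prop:linear}).

\subsection{Techniques}

The simulation in~\cite{FMSSS} must be able to find a stream leading to any reachable state, and such a stream may need $n$ unrelated items. We never ask for this. Call two partial inputs equivalent if no completion distinguishes them. Every equivalence class contains a word made of $O(c)$ runs of repeated symbols. The states reached by these words therefore suffice to name all classes, and a word for such a state can be found by a recursion of depth $O(\log c)$.

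The difficulty is that these states are not closed under merging. After two short words are concatenated, the resulting state may not be reachable by any short word. We must move to a different but equivalent state, and equivalence is defined by a quantifier over all completions. The same family of short words solves this problem, since it also represents every possible completion. This gives a small-space equivalence test, which lets us compute with the classes themselves.

Several ingredients are known. Working with the minimal automaton is Pritchard's idea~\cite{pritchard}, and the exchange argument in Lemma~\ref{lem:equiv} is from~\cite{FMSSS}. Pigeonhole arguments for sparse representations appear in~\cite{ES,KP}. The closest precedent is due to Fleischer~\cite{fleischer}, who extends work of Barrington et al.~\cite{BKLM}. He shows that each element of a finite commutative semigroup is a product of logarithmically many powers of generators, and he combines this with repeated halving to decide membership. Lemmas~\ref{lem:sparse} and~\ref{lem:replay} adapt those two steps. In his setting the multiplication table is the input. In ours, the multiplication is what has to be computed, from an automaton whose transitions need not commute.

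\section{Main Result}

\subsection{Preliminaries}

Algorithms are deterministic and uniform, and they receive $n$ in binary. Space includes the arguments of a function, so $b,c\le g$. As in~\cite{FMSSS}, we take $c=\Omega(\log n)$. We assume that $b$, $c$ and $q_0$ can be computed from $n$ within the resources under discussion. Logarithms are in base two. The classes $\stream$ and $\mud$ consist of the symmetric functions that have, respectively, streaming and mud algorithms with $\polylog(n)$ space and communication.

Fix a symmetric function $f:\Sigma^n\to\Sigma$.

\begin{definition}
Words $x,y$ of the same length $k\le n$ are \emph{equivalent}, written $x\equiv y$, if $f(xz)=f(yz)$ for all $z\in\Sigma^{n-k}$. Let $N_k$ be the number of classes of words of length $k$. Put
\[
N=\sum_{k=0}^n N_k \qquad\text{and}\qquad D(f)=\max_k\,\lceil\log N_k\rceil .
\]
\end{definition}

Words of different lengths are never equivalent. Words of length $n$ are equivalent exactly when $f$ agrees on them.

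\begin{lemma}\label{lem:equiv}
\begin{enumerate}
\item[(a)] A word is equivalent to each of its permutations.
\item[(b)] If $x\equiv x'$, $y\equiv y'$ and $|x|+|y|\le n$, then $xy\equiv x'y'$.
\item[(c)] If $s$ computes $f$, $|x|=|y|\le n$ and $s^{q_0}(x)=s^{q_0}(y)$, then $x\equiv y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the symmetry of $f$. For (b), every $z$ of length $n-|x|-|y|$ satisfies
\[
f(xyz)=f(x'yz)=f(yx'z)=f(y'x'z)=f(x'y'z).
\]
For (c), the algorithm ends in the same state on $xz$ and on $yz$.
\end{proof}

By (c), a streaming algorithm for $f$ has $c\ge D(f)$. The same lower bound holds for a mud algorithm. Indeed, fix a tree that has a subtree with $k\ge1$ leaves. Two words that produce the same message at the top of that subtree are equivalent, so at least $N_k$ messages occur there.

Whenever $D(f)\le c$, we set
\[
\ell=c+\lceil\log(n+1)\rceil ,\qquad\text{so that}\qquad N\le 2^\ell \quad\text{and}\quad \ell=O(c).
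\]

\subsection{Statement of the result}

\begin{theorem}\label{thm:main}
Let $f:\Sigma^n\to\Sigma$ be symmetric, with $\Sigma=\{0,1\}^b$. Suppose that $f$ is computed by a streaming algorithm with space $g$ and communication $c=\Omega(\log n)$. Then $f$ is computed by a mud algorithm with space
\[
O\bigl(g+c\log\min\{b,c\}\bigr)
\]
and communication at most $D(f)+\lceil\log(n+1)\rceil=O(c)$. Its operation $\oplus$ is associative and commutative.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has three steps:

\smallskip
{\bf (i)} finding a word with few runs in every class,

\smallskip
{\bf (ii)} generating such a word from a state, without storing the word, and

\smallskip
{\bf (iii)} using these words to compute with classes on an arbitrary tree.

\paragraph{Sparse representatives.}
By Lemma~\ref{lem:equiv}(a), equivalence is well defined on multisets of size at most $n$. We write a multiset as its vector $m=(m_a)_{a\in\Sigma}$ of multiplicities. Its \emph{volume}
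\[
\vol(m)=\prod_{a\in\Sigma}(m_a+1)
\]
is the number of its sub-multisets $u\le m$. Call $m$ \emph{light} if $\vol(m)\le2^\ell$.

Each symbol that occurs in $m$ contributes a factor of at least two, so a light multiset has at most $\ell$ distinct symbols. A multiplicity $m_a\ge1$ has at most $2\log(m_a+1)$ binary digits. Hence all the nonzero multiplicities of a light multiset can be written, with delimiters, in $O(\ell)$ bits.

\begin{lemma}\label{lem:sparse}
Let $m$ have size at most $n$, and let $u,v\le m$ be distinct and equivalent. Then $m+u-v$ and $m-u+v$ are multisets equivalent to $m$, and one of them has smaller volume than $m$. Consequently, every class contains a light multiset.
\end{lemma}

\begin{proof}
Since $v\le m$, the vector $(m-v)+u$ is a multiset. By Lemma~\ref{lem:equiv}(b), it is equivalent to $(m-v)+v=m$. The same argument applies to $(m-u)+v$. Put $\delta=u-v$. Then $\delta\ne0$ and $|\delta_a|\le m_a$ for all $a$, so
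\[
\vol(m+\delta)\,\vol(m-\delta)=\prod_a\bigl((m_a+1)^2-\delta_a^2\bigr)<\vol(m)^2 .
\]
This proves the first claim. If $m$ has the least volume in its class, its sub-multisets must therefore be pairwise inequivalent. Thus $\vol(m)\le N\le2^\ell$.
\end{proof}

\paragraph{Space complexity.}
Let $s=(\sigma,\eta)$ be the given streaming algorithm, and set
\[
t=\lceil \ell/b\rceil,\qquad d=\lceil\log\min\{b,\ell\}\rceil .
\]
A \emph{block} is a word $a_1^{m_1}\cdots a_r^{m_r}$ with $0\le r\le t$, all $m_i\ge1$, and $\prod_i(m_i+1)\le2^\ell$. In particular, the empty word is a block. A block has a description of $O(tb+\ell)=O(b+\ell)=O(g)$ bits.

The sorted word of a light multiset has at most $\ell$ runs. Grouping them $t$ at a time gives at most $\lceil\ell/t\rceil\le\min\{b,\ell\}\le2^d$ blocks. After padding with empty blocks, we have:
\begin{equation}\label{eq:blocks}
\text{the sorted word of a light multiset is a concatenation of $2^d$ blocks.}
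\end{equation}

A \emph{node} is a pair $U=(k,q)$ with $0\le k\le n$ and $q\in Q$. It occupies $\ell$ bits. If $k+|w|\le n$, write $U\cdot w=(k+|w|,s^q(w))$. Let $U_0=(0,q_0)$, and call a node \emph{reachable} if it equals $U_0\cdot w$ for some word $w$.

Say that $R_j(U,V)$ holds if $V=U\cdot w$ for some concatenation $w$ of $2^j$ blocks. For $j\ge1$,
\begin{equation}\label{eq:halve}
R_j(U,V)\iff R_{j-1}(U,W)\text{ and }R_{j-1}(W,V)\text{ for some node }W .
\end{equation}
When $R_j(U,V)$ holds, we single out a word $w_j(U,V)$ as follows. For $j=0$, it is the first block $w$, in the order of descriptions, with $U\cdot w=V$. For $j\ge1$, it is $w_{j-1}(U,W)\,w_{j-1}(W,V)$, where $W$ is the first node satisfying~\eqref{eq:halve}. By induction, $U\cdot w_j(U,V)=V$.

\begin{lemma}\label{lem:replay}
Given a reachable node $U$, any node $V$, and $j\le d$, space $O(g+\ell j)$ suffices to decide $R_j(U,V)$ and, if it holds, to emit the symbols of $w_j(U,V)$ from left to right.
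\end{lemma}

\begin{proof}
For $j=0$, go through all block descriptions. Skip those that would take the length past $n$, and run $s$ from $U$ on each of the others. We store one description, one state, counters of $O(\ell)$ bits, and the work space of $\sigma$. This is $O(g)$ bits in all. Once the first suitable block is found, its symbols can be emitted from its description.

For $j\ge1$, go through all nodes $W$. Test $R_{j-1}(U,W)$ recursively, and test $R_{j-1}(W,V)$ only if the first test succeeds. The starting node of every recursive call is then reachable, so $\sigma$ is applied only to arguments that occur in real runs of $s$. To emit the word, keep the first successful $W$ and recursively emit the two halves in turn.

At most one call is active at each level. Each level above the bottom stores three nodes and its control information, which take $O(\ell)$ bits. The total is $O(g+\ell j)$.
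\end{proof}

\paragraph{Finishing the proof for arbitrary computation trees.}
The last step uses only the following properties of a family of words. We state them separately because we will use them again.

\begin{definition}
Let $S\ge b+\log n$. A \emph{catalog of cost $S$} for $f$ is a set $\cat$ of names, which are strings of a common length $O(S)$, together with a word $w(V)$ of length at most $n$ for each $V\in\cat$. It must satisfy two conditions.
\begin{enumerate}
\item[(C1)] Every equivalence class contains some $w(V)$.
\item[(C2)] Space $O(S)$ suffices to test membership in $\cat$, to compute $|w(V)|$, and to evaluate $f$ on a concatenation of at most three pieces of total length $n$. Each piece is either a single symbol or a catalog word given by its name.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:catalog}
If $f$ has a catalog of cost $S$, then it has a mud algorithm with space $O(S)$, at most $N$ different messages, and an associative and commutative $\oplus$.
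\end{lemma}

\begin{proof}
We first show how to test equivalence. Let $x$ and $y$ have the same length $k\le n$, each being a concatenation of at most two pieces. We claim that $x\equiv y$ if and only if
\begin{equation}\label{eq:test}
f(x\,w(Z))=f(y\,w(Z))\quad\text{for all $Z\in\cat$ with $|w(Z)|=n-k$.}
\end{equation}
Necessity is clear. For sufficiency, take any $z\in\Sigma^{n-k}$, and use (C1) to choose $Z$ with $w(Z)\equiv z$. Lemma~\ref{lem:equiv}(b) gives
\[
f(xz)=f(x\,w(Z))=f(y\,w(Z))=f(yz).
\]
By (C2), a loop over $Z$ checks~\eqref{eq:test} in space $O(S)$.

Call a name \emph{canonical} if its word is nonempty and no lexicographically earlier name has an equivalent word. One more loop decides whether a name is canonical. By (C1), each of the $N-1$ classes of nonempty words has exactly one canonical name. List these names in order as $V_1,\dots,V_{N-1}$. Counting canonical names converts $i$ to $V_i$ and back. The counter fits in $O(S)$ bits, since there are only $2^{O(S)}$ names.

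For a nonempty word $x$ of length at most $n$, let $[x]$ be the index $i$ with $x\equiv w(V_i)$. If $x$ consists of at most two pieces, we can compute $[x]$ by trying all $i$. The messages are $1,\dots,N-1$ and a special value $\bot$, and we define
\[
\Phi(a)=[a],\qquad i\oplus j=[\,w(V_i)\,w(V_j)\,],\qquad \eta'(i)=f(w(V_i)).
\]
If an argument of $\oplus$ is $\bot$, or the two lengths add up to more than $n$, the result is $\bot$. If the argument of $\eta'$ does not name a word of length $n$, the output is a fixed symbol. Each of the three functions consists of a constant number of nested loops around the procedures of (C2), so each uses space $O(S)$.

By Lemma~\ref{lem:equiv}(b), $[x]\oplus[y]=[xy]$ whenever $|x|+|y|\le n$. Together with Lemma~\ref{lem:equiv}(a), this makes $\oplus$ associative and commutative. It also shows, by induction on any tree, that each vertex sends $[x]$, where $x$ lists the items below it. At the root, $x$ is a permutation of the whole input, so $\eta'([x])=f(x)$ is the correct output.
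\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
Let $\cat=\{V: R_d(U_0,V)\}$ and $w(V)=w_d(U_0,V)$.

To check (C1), take any class. By Lemma~\ref{lem:sparse}, it contains the sorted word $x$ of a light multiset. By~\eqref{eq:blocks}, the node $V=U_0\cdot x$ belongs to $\cat$. The words $x$ and $w(V)$ both lead from $U_0$ to $V$, so they have the same length and reach the same state. By Lemma~\ref{lem:equiv}(c), they are equivalent.

To check (C2), use Lemma~\ref{lem:replay} to decide membership. The length of $w(V)$ is the first coordinate of $V$. To evaluate $f$ on a concatenation, start a separate copy of $s$ in state $q_0$, feed it the pieces in turn, and apply $\eta$. Catalog words are fed to this copy as Lemma~\ref{lem:replay} emits them. The copy costs $O(g)$ extra bits.

The catalog therefore has cost $O(g+\ell d)=O(g+c\log\min\{b,c\})$. Now apply Lemma~\ref{lem:catalog}. Since $N\le(n+1)2^{D(f)}$, a message fits in $D(f)+\lceil\log(n+1)\rceil$ bits. \hfill$\square$

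\subsection{Extensions to weaker hypotheses and faster merging}

The construction uses $\sigma$ and $\eta$ only as subroutines. It therefore applies, seed by seed, to the public-coin algorithms considered in~\cite{FMSSS}, in which every seed computes a symmetric function. It also applies to approximation algorithms that post-process an exactly computed symmetric sketch.

A different catalog removes the streaming algorithm from the hypothesis.

\begin{theorem}\label{thm:offline}
Let $f$ be symmetric, with $D(f)\le c$ and $c=\Omega(\log n)$. Suppose that $f$ is computed by a machine with a read-only two-way input tape and work space $h$. Then $f$ has a mud algorithm with space $O(h+bc)$ and communication at most $D(f)+\lceil\log(n+1)\rceil$.
\end{theorem}

\begin{proof}
As names, use explicit descriptions of the light multisets of size at most $n$. These take $O(b\ell)$ bits. The word of a name is the sorted word of its multiset. Lemma~\ref{lem:sparse} did not use a streaming algorithm, and it gives (C1). For (C2), simulate the machine while keeping the position of its input head in a counter, and compute the bit under the head from the descriptions of the pieces. The cost is $O(h+b\ell)$, and Lemma~\ref{lem:catalog} applies.
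\end{proof}

For $b=\polylog(n)$, it follows that
\[
\mud=\stream=\{f \text{ symmetric}: D(f)=\polylog(n) \text{ and $f$ is computable in space } \polylog(n)\}.
\]
Here $\mud\subseteq\stream$ holds because messages can be merged sequentially, and Lemma~\ref{lem:equiv}(c) places $\stream$ in the third class. Thus, if a symmetric function is computable in polylogarithmic space but lies outside $\stream$, a two-party one-way lower bound always witnesses this.

The logarithmic factor in Theorem~\ref{thm:main} disappears if we can tell which states are real.

\begin{proposition}\label{prop:linear}
If the reachable nodes can be recognized in space $O(g)$, then Theorem~\ref{thm:main} holds with space $O(g)$.
\end{proposition}

\begin{proof}
Let $\cat$ be the set of reachable nodes. From $V\ne U_0$ in $\cat$, find the first pair $(U,a)$ with $U\in\cat$ and $U\cdot a=V$. Emit $a$ and continue from $U$, until $U_0$ is reached. Let $w(V)$ be the emitted word. Its reversal leads from $U_0$ to $V$, so by Lemma~\ref{lem:equiv}(a) and (c) it is equivalent to every word that leads to $V$. This gives (C1). Condition (C2) holds with cost $O(g)$, by feeding the emitted symbols to a copy of $s$ as before.
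\end{proof}

Finally, longer messages let us avoid the search for a stream altogether.

\begin{theorem}\label{thm:fast}
In the setting of Theorem~\ref{thm:main}, suppose that $\sigma$ and $\eta$ run in time $T$. Then $f$ has a mud algorithm with communication $O(bc)$, time $2^{O(c)}(T+b)^{O(1)}$, and space $O(g+bc)$. Apart from its read-only incoming messages and its write-only outgoing message, each component uses only $O(g)$ bits.
\end{theorem}

\begin{proof}
Each vertex sends an explicit light multiset equivalent to the items below it. A leaf sends a singleton, and $\eta'$ runs $s$ on the sorted word of the final multiset.

To merge $m'$ and $m''$, start from $m=m'+m''$. Its volume is at most $\vol(m')\vol(m'')\le2^{2\ell}$. There are at most $2^\ell$ nodes. So, as long as $\vol(m)>2^\ell$, there are distinct $u,v\le m$ whose sorted words lead from $U_0$ to the same node. Find such a pair by exhaustive search. By Lemma~\ref{lem:equiv}(c), $u\equiv v$, so Lemma~\ref{lem:sparse} lets us replace $m$ by an equivalent multiset of smaller volume. When $m$ becomes light, send it. Correctness on every tree follows from Lemma~\ref{lem:equiv}(b).

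There are at most $2^{2\ell}$ replacements. Each examines at most $2^{4\ell}$ pairs, and each pair needs at most $2n\le2^{\ell+1}$ calls to $\sigma$. This gives the time bound. No replacement introduces a new symbol. We can therefore store $m$, $u$ and $v$ as lists of multiplicities indexed by the at most $2\ell$ symbols in the incoming messages. Their volumes are at most $2^{2\ell}$, so each list takes $O(\ell)$ bits. The symbols themselves are read from the messages when needed.
\end{proof}

\section{Negative Results}

All the simulations above may take time exponential in $c$, even when the streaming algorithm is fast. We now show that this is unlikely to be avoidable, whatever messages are used.

\begin{definition}
The classes $\tstream$ and $\tmud$ consist of the functions in $\stream$ and $\mud$, respectively, that have algorithms in which every component also runs in time $\polylog(n)$.
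\end{definition}

\begin{theorem}\label{thm:time}
\begin{enumerate}
\item[(a)] $\tmud=\tstream$ if and only if $\PP=\PSPACE$.
\item[(b)] Suppose that $\DSPACE(r)\not\subseteq\DTIME(2^{\varepsilon r})$ for some $\varepsilon>0$, where $r$ is the input length. Then some symmetric function has a streaming algorithm with space $O(\log n)$ and time $\polylog(n)$, but has no mud algorithm with time $n^{o(1)}$.
\end{enumerate}
\end{theorem}

The separating function asks whether all $n$ items are copies of one string from a fixed linear-space language. A streaming algorithm can spread the work of deciding this over the stream, one machine step per item. A mud algorithm can be run on $n$ identical items with only $\log n$ merges, so one of its components must do most of that work. The details are in the appendix.

In part (b) we have $c=\Theta(\log n)$. Under its assumption, the factor $2^{O(c)}$ in Theorem~\ref{thm:fast} therefore cannot be replaced by $2^{o(c)}$.

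\section{Concluding Remarks}

For symmetric functions, merging costs only a logarithmic factor in space over streaming, and it can be done with nearly the shortest possible messages. The reason is that a small family of sparse words represents both the data already seen and every way of completing it. Time behaves differently, since fast updates do not in general give fast merges unless $\PP=\PSPACE$.

We leave open whether space $O(g)$ is always possible with $O(c)$-bit messages. Refuting this would be hard. Reachable nodes can be recognized nondeterministically in space $O(g)$, so by Proposition~\ref{prop:linear} a superlinear lower bound for constructible $g$ would separate $\mathsf{L}$ from $\mathsf{NL}$. It is also open whether the time of Theorem~\ref{thm:fast} can be combined with the space and communication of Theorem~\ref{thm:main}.

\appendix

\section{Appendix for Section 3}

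\subsection{Proof of Theorem~\ref{thm:time}}

Let $A\in\DSPACE(r)$ be a language over $\{0,1\}$, decided by a linear-space machine $M$. There is an integer $K$ such that the configurations of $M$ on inputs of length $r\ge1$ can be encoded in $Kr$ bits. Hence $M$ halts within $2^{Kr}$ steps. We let a halted configuration step to itself.

For $n\ge2^K$, put $b=\lfloor(\log n)/K\rfloor$ and define
\[
f_A(x_1,\dots,x_n)=
\begin{cases}
1^b & \text{if $x_1=\dots=x_n$ and $x_1\in A$,}\\
0^b & \text{otherwise.}
\end{cases}
\]
For smaller $n$, let $f_A$ be constant. This function is total and symmetric.

A streaming algorithm for $f_A$ stores the first item, a configuration of $M$ on that item, and a flag that records any mismatch. On each item, it updates the flag and advances $M$ by one step. Since $n\ge2^{Kb}$, the machine has halted by the end of the stream, and the answer can be read from the flag and the configuration. The algorithm uses space $O(\log n)$ and time $\polylog(n)$.

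Now suppose that $f_A$ has a mud algorithm with time $T(n)$. Given $y\in\{0,1\}^r$, set $n=2^{Kr}$, so that $b=r$, and compute
\[
\mu_0=\Phi(y),\qquad \mu_{i+1}=\mu_i\oplus\mu_i\quad(0\le i<Kr).
\]
Then $\mu_{Kr}$ is the message at the root of the complete binary tree whose $n$ leaves all hold $y$. Thus $\eta'(\mu_{Kr})$ tells us whether $y\in A$. Every message has length at most $T(n)$, so this decides $A$ in time polynomial in $r$ and $T(2^{Kr})$.

If $T(n)=n^{o(1)}$, that time is $2^{o(r)}$. Choosing $A\notin\DTIME(2^{\varepsilon r})$ proves (b).

If $\tmud=\tstream$, we may take $T(n)=\polylog(n)$ for every $A$. This gives $\DSPACE(r)\subseteq\PP$, and then $\PP=\PSPACE$ by padding.

Conversely, assume that $\PP=\PSPACE$, and let $f\in\tstream$. Each component of the mud algorithm from Theorem~\ref{thm:main} takes as input the binary number $n$ and strings of length $\polylog(n)$. It produces $\polylog(n)$ bits in space $\polylog(n)$. Each output bit is thus a $\PSPACE$ predicate of the input, and can be computed in time $\polylog(n)$. Hence $f\in\tmud$. The inclusion $\tmud\subseteq\tstream$ always holds, by merging sequentially. This proves (a). \hfill$\square$

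\end{document}
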